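\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of Kenmotsu's theorem on surfaces\\ with parallel mean curvature vector\\ in two-dimensional complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Abstract: We derive Kenmotsu's theorem on parallel mean curvature surfaces in nonflat complex space forms from one quadratic identity. The same identity determines all the surfaces in question, without machine computation.

\section{Theorem}
The local classification of the surfaces in the title was begun by Ogata \cite{ogata} and Kenmotsu and Zhou \cite{kenzhou}. Hirakawa \cite{hirakawa} completed it when a certain component $a$ of the second fundamental form is real (see \S 2). The remaining case is the main result of Kenmotsu \cite{ken1}, which we prove again here. As in \cite{ken1}, all statements are local. The ambient space $\overline{M}[4\rho]$ has complex dimension two and holomorphic sectional curvature $4\rho$.
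\medskip

{\bf Theorem} {\it Fix $\rho\neq0$ and $b>0$. A surface in $\overline{M}[4\rho]$ with parallel mean curvature vector of length $2b$ and with $a\neq\bar a$ is determined, up to isometries of $\overline{M}[4\rho]$, by one real harmonic function on the surface and five real constants. If $\rho=-3b^2$, every harmonic function $f$ without critical points gives such a surface, whose Kaehler angle is a function of $f$.}
\medskip

Existence is asserted in \cite[Theorem 2]{ken1} for all $\rho\ne0$ and $b>0$. The restriction $\rho=-3b^2$ is, however, necessary, as Kenmotsu found later \cite{ken2,ken3}. We prove this too, together with the dependence of $a$ on the Kaehler angle, which is the main lemma of \cite{ken1}.
\medskip

{\bf Supplement} {\it For every surface as in the theorem, $\rho=-3b^2$, and the surface belongs to the explicit family $(3.1)$--$(3.2)$. In particular, its Kaehler angle is a function of a harmonic function, and $a$ is a function of the Kaehler angle.}
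\medskip

The corollary drawn in \cite{ken1} remains true.
\medskip

{\bf Corollary} {\it Every smooth surface has local embeddings with nonzero parallel mean curvature vector into both $\C P^2$ and $\C H^2$.}
\medskip

We comment on the earlier proofs. The argument of \cite{ken1} prolongs the structure equations and eliminates the derivatives of $a$ by means of thirteen recursively defined functions. A second proof of its main lemma \cite{ken4} uses more than twenty such functions and Mathematica. We keep only the opening move of \cite{ken1}, which is to differentiate the Ricci equation twice. In suitable variables the result is a short identity. Combined with the holomorphic quadratic differentials of Ogata \cite{ogata} and Fetcu \cite{fetcu}, it gives the theorem with no elimination. That proof ends in \S 3.

Sections 4 and 5 serve only for the supplement. We show that the two differentials are proportional by looking at the poles of the complexified Kaehler function. The distinction between fixed and movable singularities used there is the classical one of Fuchs and Painlev\'e (compare \cite{wtc}). The surfaces themselves are known from \cite{hirakawa,ken1,ken2,ken3}. From these works we use only the structure equations.

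\section{Reduction of the structure equations}
Let $x:M\to\overline{M}[4\rho]$ be a conformal immersion of a Riemann surface, with parallel mean curvature vector of length $2b>0$. On the open dense set where its Kaehler angle $\alpha$ lies in $(0,\pi)$, an adapted unitary frame gives a $(1,0)$-form $\phi$ with $ds^2=\phi\bar\phi$, and complex components $a,c$ of the second fundamental form. With $K$ the Gaussian curvature, the structure equations are (\cite{ogata}, see also \cite{hirakawa,ken1})
\begin{equation}\label{str}
\begin{aligned}
d\alpha&=(a+b)\phi+(\bar a+b)\bar\phi,\\
d\phi&=(\bar a-b)\cot\alpha\;\phi\wedge\bar\phi,\\
da\wedge\phi&=-\bigl(2a(\bar a-b)+\tfrac32\rho\sin^2\alpha\bigr)\cot\alpha\;\phi\wedge\bar\phi,\\
dc\wedge\bar\phi&=2c(a-b)\cot\alpha\;\phi\wedge\bar\phi,\\
|c|^2&=|a|^2+\tfrac{\rho}{2}(3\sin^2\alpha-2),\\
K&=4b^2-4|a|^2+6\rho\cos^2\alpha .
\end{aligned}
\end{equation}
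The last equation follows from the first three by computing the curvature of $\phi\bar\phi$. By the fundamental theorem for moving frames, every solution of \eqref{str} with $\phi\wedge\bar\phi\ne0$ on a simply connected domain comes from such an immersion, which is unique up to isometries of $\overline{M}[4\rho]$.

From now on $\rho\ne0$ and $a\neq\bar a$. Then $a+b\ne0$, so $d\alpha\neq0$. We rescale the ambient metric so that $b=1$. For a holomorphic coordinate $z$, put
\begin{gather*}
k=\tfrac38\rho,\qquad r=\frac1{\sin^2\alpha},\qquad \sigma=r\cos\alpha,\qquad \nu=4r-\tfrac83r^2,\\
p=ra,\qquad u=p-k,\qquad v=r\bar c,\qquad \mu\,dz=-2\sin\alpha\;\phi,\qquad X=\mu^{-1}\partial_z .
\end{gather*}
The first five equations of \eqref{str} are then equivalent to
\begin{gather}
X\alpha=-\tfrac12(p+r)\sin\alpha,\quad \bar X\mu=-\sigma\mu,\quad \bar Xu=2\sigma u,\quad \bar Xv=2\sigma v,\label{sys}\\
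|v|^2=|p|^2+k\nu.\label{ric}
\end{gather}
We have $\sigma^2=r^2-r$, and \eqref{sys} gives
\begin{equation}\label{rules}
Xr=\sigma(p+r),\qquad X\sigma=(r-\tfrac12)(p+r),\qquad (\bar X-\sigma)X=(X-\sigma)\bar X .
\end{equation}

By \eqref{sys}, the differentials $u\mu^2dz^2$ and $v\mu^2dz^2$ are holomorphic. The first has no zeros, because $p$ is not real. So we may choose $z$ such that
$$
u=\mu^{-2},\qquad v=hu\quad\mbox{with $h=h(z)$ holomorphic}.
$$
The equations for $\alpha_z,\mu_{\bar z},\bar\mu_z$ now form an analytic elliptic system. Hence all our functions are real analytic. Put $\chi=h'/(kh\mu^3)$, with $\chi=0$ if $h\equiv0$. Then
\begin{equation}\label{chi}
u\,Xh=kh\chi,\qquad \bar X\chi=3\sigma\chi .
\end{equation}
We use the abbreviations
\begin{gather*}
m=2-\tfrac{16}3r,\qquad A=mp-4r,\qquad B=\bar p+\nu,\qquad G=|p|^2+k\nu,\\
Y=\frac{\frac83(4r-3)|p|^2+(8r-5)(p+\bar p)+\frac52\nu}{1-r}-2km,\qquad \Phi=|A|^2-\nu Y .
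\end{gather*}

\begin{lm} We have
\begin{gather}
B\,Xp=\sigma uA-G\chi,\label{one}\\
G\,|\sigma A+\nu\chi|^2=\sigma^2|B|^2\Phi.\label{two}
\end{gather}
\end{lm}
Proof. Applying $X$ to \eqref{ric} gives
\begin{equation}\label{first}
\bar v\,Xv-\bar p\,Xp=k\sigma A .
\end{equation}
Since $Xv=h(Xp+k\chi)$ and $|v|^2-\bar pu=kB$, multiplication by $u$ gives \eqref{one}.

For $w=u$ or $w=v$, \eqref{rules} yields $(\bar X-3\sigma)Xw=((2r-1)p+r)w$. Applying $\bar X-3\sigma$ to \eqref{first}, we therefore get
\begin{align*}
\frac{|Xv|^2-|Xp|^2}{k}&=(r-\tfrac12)(\bar p+r)A-\bigl((2r-1)p+r\bigr)B\\
&\quad+\sigma^2\bigl(2mu-(\tfrac{16}3p+4)(\bar p+r)-3A\bigr)=\sigma^2Y .
\end{align*}
Lagrange's identity now reads
$$
|p\,Xv-v\,Xp|^2=|\bar v\,Xv-\bar p\,Xp|^2-(|v|^2-|p|^2)(|Xv|^2-|Xp|^2)=k^2\sigma^2\Phi .
$$
On the other hand, \eqref{one} and $pB-G=u\nu$ give
$$
B(p\,Xv-v\,Xp)=khB(Xp+p\chi)=kv(\sigma A+\nu\chi).
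$$
Taking absolute values proves \eqref{two}. \eop

\section{Proof of the theorem}
Put $f=\operatorname{Re}z$ and $W=\sigma A+\nu\chi$. The harmonic function $f$ determines $dz$. We shrink $M$ so that $\sigma\nu\neq0$ and each of $h$, $W$ vanishes either nowhere or identically. Note that $B\ne0$, as $p$ is not real.

We claim that all first derivatives of $\alpha,\mu,h,\chi$ are functions of these four quantities and their conjugates. Since $p=k+\mu^{-2}$ and $h$ is holomorphic, \eqref{sys}, \eqref{chi} and \eqref{one} show this for every derivative except $X\chi$. If $h\equiv0$, then $\chi=0$. If $W\equiv0$, then $\chi=-\sigma A/\nu$, which we can differentiate. Otherwise we apply $X$ to \eqref{two} and solve for $X\chi$, whose coefficient is $G\nu\overline W\neq0$. This proves the claim.

By uniqueness for ordinary differential equations along curves, $\alpha,\mu,h,\chi$ are determined by $dz$ and their values at one point. At that point, \eqref{ric} gives $|h|$, and \eqref{two} gives $|W|$ if $h\neq0$. So these values, and also the case which occurs, are determined by
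$$
\alpha,\qquad\operatorname{Re}\mu,\qquad\operatorname{Im}\mu,\qquad\arg h,\qquad\arg W,
$$
where the argument of zero is ignored. As $\alpha,\mu,h$ and $dz$ give back $\phi,a,c$, we obtain:

\begin{thm}
The immersion $x$ is determined, up to isometries of $\overline{M}[4\rho]$, by the harmonic function $f$ and the five real constants above.
\end{thm}

We turn to existence. Let $\rho=-3$, so that $k=-\frac98$. A harmonic function $f$ with $df\ne0$ is locally the real part of a holomorphic coordinate $z$. Choose constants $\varepsilon=\pm1$, $\beta\in\mathbb R\setminus\{0\}$ and $h\in\C$ with $|h|^2=4+\frac92\varepsilon\beta^2$. Put $\mu=t+i\beta$, and let the real functions $t(f)$, $\alpha(f)$ solve
\begin{equation}\label{ode}
\frac{dt}{df}=-2\sigma|\mu|^2,\qquad \frac{d\alpha}{df}=-\frac{2\varepsilon t\sin\alpha}{|\mu|^2},\qquad r=\frac98+\frac{\varepsilon}{|\mu|^2},\qquad t\neq0 .
\end{equation}
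The third equation is only a condition on the initial values, since the first two make $r-\varepsilon|\mu|^{-2}$ constant. For $\varepsilon=1$ it can be met for any $\beta$ and any initial $t$. Set $u=\varepsilon\mu^{-2}$ and $v=hu$, that is,
\begin{equation}\label{data}
\phi=-\frac{\mu\,dz}{2\sin\alpha},\qquad a=\Bigl(\frac{\varepsilon}{\mu^2}-\frac98\Bigr)\sin^2\alpha,\qquad \bar c=\frac{\varepsilon h\sin^2\alpha}{\mu^2}.
\end{equation}
Then $\mu(p+r)=2\varepsilon t/|\mu|^2$, so \eqref{sys} holds. With $R=r-\frac98$ we have $k+\nu=-2R-\frac83R^2$, whence
\begin{equation}\label{check}
|p|^2+k\nu=|u|^2+k\bigl(u+\bar u-2R-\tfrac83R^2\bigr)=\bigl(4+\tfrac92\varepsilon(\operatorname{Im}\mu)^2\bigr)|u|^2 .
\end{equation}
Thus \eqref{ric} holds as well. Finally $a\ne\bar a$, because $t\beta\ne0$. Undoing the rescaling, we have:

\begin{thm}
Let $\rho=-3b^2$. Every harmonic function $f$ with $df\neq0$ gives, locally, immersions into $\overline{M}[4\rho]$ with parallel mean curvature vector of length $2b$, with $a\neq\bar a$, and with Kaehler angle a nonconstant function of $f$. Those with $h\ne0$ have $c\neq0$.
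\end{thm}
Theorems 1 and 2 together are the theorem of \S 1.
\medskip

{\bf Proof of Corollary}\quad For $\rho<0$, apply Theorem 2 with $b^2=-\rho/3$ in a coordinate chart. For $\rho>0$, the data $\phi=dz$, $\alpha=\pi/2$, $a=-b$, $c=(b^2+\rho/2)^{1/2}$ solve \eqref{str}. \eop

\section{The ratio of the two differentials}
We return to the setting of \S 2 and prove that $h$ is constant. Suppose throughout this section that it is not. Lemmas 2 and 3 below then contradict each other.

We regard our functions as meromorphic germs in two independent variables $z,\bar z$, so that $|p|^2$ means $p\bar p$, and so on. Since $|B|^2=G+\nu(p+\bar p+\nu-k)$, formula \eqref{two} can be written as
\begin{equation}\label{key}
\chi\bar A+\bar\chi A+\frac{\nu}{\sigma}\chi\bar\chi+\sigma Y=\sigma\,\frac{p+\bar p+\nu-k}{G}\,\Phi .
\end{equation}
With $\ell=(h\bar h-1)/k$, formula \eqref{ric} becomes
\begin{equation}\label{ell}
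\ell u\bar u=u+\bar u+k+\nu ,
\end{equation}
and so the right side of \eqref{key} equals $\sigma\ell\Phi/(h\bar h)$.

Put $n=1/p$ and $\xi=\chi/p$. Let $\mathcal V\subset\C^6$ be the algebraic variety defined by all polynomial relations among $r,\sigma,n,\bar n,\xi,\bar\xi$.

\begin{lm}
$\mathcal V$ has no point with $r=0$ and $n\bar n\xi\neq0$.
\end{lm}
Proof. Let $\mathcal O$ be the local ring of $\mathcal V$ at any point with $r=0$. In it, $r=\sigma^2/(r-1)$. For $Z=nX$, the formulas of \S 2 give
\begin{equation}\label{Z}
\begin{gathered}
Z\sigma=(r-\tfrac12)(1+rn),\quad Z\bar n=-2\sigma n\bar n(1-k\bar n),\quad Z\bar\xi=\sigma n\bar\xi(1+2k\bar n),\\
Zn=n\,\frac{(1+k\nu n\bar n)\xi-\sigma\bar n(1-kn)(m-4rn)}{1+\nu\bar n}.
\end{gathered}
\end{equation}
Multiplied by $n\bar n$, the relation \eqref{key} is regular at the point, and its partial derivative in $\xi$ is $2$ there. Hence $Z\xi\in\mathcal O$. So $Z$, and likewise $\bar Z$, is a derivation of $\mathcal O$.

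Suppose that $n\bar n\xi\ne0$ at the point. Then $p,\bar p,\chi$ are units, and $X,\bar X$ preserve $\mathcal O$. By \eqref{key}, $\bar\chi p\equiv-\chi\bar p\pmod\sigma$. More precisely, with $J=8p\bar p+9(p+\bar p)$,
$$
2(\chi\bar p+\bar\chi p)-\sigma(4\chi\bar\chi+J)+4\sigma^2(\chi+\bar\chi)\equiv0\pmod{\sigma^3}.
$$
We apply $X$, using $X\bar p=2\sigma\bar u$, $X\bar\chi=3\sigma\bar\chi$ and
$$
X\sigma\equiv-p/2,\qquad Xp\equiv-p\chi+2\sigma up/\bar p\pmod{\sigma^2}.
$$
The result is
$$
(2\bar p-4\sigma\bar\chi)X\chi+\tfrac12pJ+\sigma\chi(8p\bar p+p+2\bar p)\equiv0\pmod{\sigma^2},
$$
that is,
\begin{equation}\label{Xchi}
X\chi\equiv-2p^2-\frac{9p}4-\frac{9p^2}{4\bar p}+\sigma\chi\Bigl(\frac{4p}{\bar p}+\frac72\Bigr)\pmod{\sigma^2}.
\end{equation}
Now we compute modulo $\sigma$. From \eqref{Xchi} we get $\bar XX\chi\equiv\frac14\chi(p-7\bar p)$. From \eqref{rules} and \eqref{chi} we get $\bar XX\chi\equiv X(3\sigma\chi)\equiv-\frac32p\chi$. Hence $\bar p\equiv p$, and so $\bar\chi\equiv-\chi$.

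Consequently the vector field $T=X-\bar X$ satisfies
$$
T\sigma\equiv0,\qquad Tp\equiv-p\chi,\qquad T\chi\equiv-2p^2-\tfrac92p .
$$
Its integral curve through our point stays in $\mathcal V\cap\{\sigma=0\}$. Along it $p$ is not constant, while $\chi^2-2p^2-9p$ is a constant $\gamma$. Therefore $\mathcal V$ contains a component of the conic
$$
r=\sigma=0,\qquad \bar n=n,\qquad\bar\xi=-\xi,\qquad \xi^2=2+9n+\gamma n^2 .
$$
In particular, it contains a point $o$ with $r=n=\bar n=0$ and $\xi=-\bar\xi=\xi_0$, where $\xi_0^2=2$.

Let $\mathcal O$ now be the local ring at $o$. By \eqref{Z} and \eqref{rules}, $Z$ and $\bar Z$ induce commuting derivations of $\mathcal O/(n,\bar n)$. In this ring $\bar Z\xi=Z\bar\xi=0$ and $Z\sigma=\bar Z\sigma=r-\frac12$, and \eqref{key} reduces to
\begin{equation}\label{flat}
(1-r)m(\xi+\bar\xi)-\sigma(4-\tfrac83r)(\xi\bar\xi+2)=-\tfrac{16}3\sigma r .
\end{equation}
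Taking Taylor series, $g\mapsto(e^{s_1Z+s_2\bar Z}g)(o)$, is a ring homomorphism into $\C[[s_1,s_2]]$. It sends $\xi$ to $\xi_0+g_1(s_1)$ and $\bar\xi$ to $-\xi_0+g_2(s_2)$, where $g_1(0)=g_2(0)=0$. It sends $\sigma$ to $-\frac12(s_1+s_2)+\cdots$. Thus \eqref{flat} becomes
$$
(2+\cdots)\,g_1(s_1)+(2+\cdots)\,g_2(s_2)=-\tfrac23(s_1+s_2)^3+\cdots,
$$
where the dots are terms of higher degree. The part of lowest degree on the left has no mixed monomial, a contradiction. \eop

\begin{lm}
$\mathcal V$ has a point with $r=0$ and $n\bar n\xi\neq0$.
\end{lm}
Proof. By \eqref{rules} and the formulas used for the claim in \S 3, the field
$$
\mathcal F=\C(r,\sigma,\mu,\bar\mu,h,\bar h,\chi,\bar\chi)
$$
is closed under $\partial_z$ and $\partial_{\bar z}$. Its subfield $\mathcal C=\C(h,h',h'',\dots)$ is finitely generated, so it is the function field of a normal projective variety $N$. Since $z$ and $\bar z$ are independent, the compositum $\mathcal K=\mathcal C\bar{\mathcal C}$ is the function field of $N\times\bar N$.

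It suffices to find a valuation of $\mathcal F$, trivial on $\mathcal C$ and on $\bar{\mathcal C}$, with
\begin{equation}\label{goal}
\ord r>0,\qquad \ord\mu=\ord\bar\mu=0 .
\end{equation}
Indeed, $\chi$ and $\bar\chi$ are then units. So are $p$ and $\bar p$, since they have no pole and $p\bar p=h\bar hu\bar u-k\nu$. A general point of the center of the valuation on $\mathcal V$ is then as required.
\smallskip

{\it Case 1: $r$ is transcendental over $\mathcal K$.} Extend the $r$-adic valuation of $\mathcal K(r)$ to $\mathcal F$. Suppose that $u,\bar u$ are not both units, and by symmetry let $\ord u\le\ord\bar u$. If $\ord u<0$, then $\bar u$ has residue $1/\ell$ by \eqref{ell}, so $\bar p$ has residue $h\bar h/\ell$. Otherwise $\ord\bar u>0$, and $u$ has residue $-k$. In both cases $\bar p$ is a unit and $\ord u\le0\le\ord\bar u$, with one inequality strict. In \eqref{key}, the term $\chi\bar A$ then has order $\frac32\ord u$. Every other term has larger order, because $A,Y,\Phi$ have order at least $\ord u$. This is impossible, so \eqref{goal} holds.
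\smallskip

{\it Case 2: $r$ is algebraic over $\mathcal K$.} By \eqref{sys} and \eqref{rules},
\begin{equation}\label{pde}
r_z=\sigma\,\frac{(r+k)\mu^2+1}{\mu},\qquad \mu_{\bar z}=\bar\mu_z=-\sigma\mu\bar\mu .
\end{equation}
The first equation and its conjugate show that $\mathcal F$ is finite over $\mathcal K$. Let $\Gamma$ be a prime divisor of $N\times\bar N$ which projects onto $\bar N$, with local equation $\tau=0$. Expansion in fractional powers of $\tau$ gives the valuations of $\mathcal F$ over $\Gamma$, normalized by $\ord\tau=1$. Call them {\it fixed} if $\Gamma=\Gamma_0\times\bar N$, and {\it movable} otherwise. A movable valuation is trivial on $\mathcal C$ and on $\bar{\mathcal C}$. For $g\in\mathcal F$ we have:
\begin{itemize}
\item[(a)] If $g_z\neq0$, then $g$ has a fixed or a movable pole.
\item[(b)] At a fixed valuation, $\ord g_{\bar z}\ge\ord g$.
\item[(c)] At a movable valuation, $g_z$ and $g_{\bar z}$ have order $\ord g-1$ if $\ord g\ne0$, and order greater than $-1$ if $\ord g=0$.
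\end{itemize}
If $g$ has no such pole, the coefficients of its minimal polynomial over $\mathcal K$ are regular, hence constant, on the general fiber $N\times\{\mbox{point}\}$. Then $g_z=0$, which proves (a). For (b), take $\tau\in\mathcal C$. For (c), we need that neither $\partial_z$ nor $\partial_{\bar z}$ is tangent to $\Gamma$. Take a nonzero element $F=\sum f_j(z)g_j(\bar z)$ of $\mathcal C\otimes\bar{\mathcal C}$ which vanishes on $\Gamma$, with the fewest terms and with $f_1=1$. If $\partial_z$ were tangent, the shorter sum $F_z$ would vanish on $\Gamma$ and so be zero. Then $F\in\bar{\mathcal C}$ would be a unit, which is absurd. The same argument applies to $\partial_{\bar z}$.

Put $E=r\mu\bar\mu$, so that $ds^2=\frac14E\,dz\,d\bar z$. We have further:
\begin{itemize}
\item[(d)] A movable pole of $\mu$ or of $\bar\mu$ is a pole of $E$.
\end{itemize}
Indeed, by $\mu_{\bar z}=\bar\mu_z$ and (c), it is a pole of both $\mu$ and $\bar\mu$. Then $\ord(k+\nu)>0$ by \eqref{ell}, so $r$ is a unit.

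The last two equations of \eqref{str} give
\begin{equation}\label{gauss}
-8(\log E)_{z\bar z}/E=K=4+2\rho-4h\bar h/E^2 .
\end{equation}
We check that $K$ is not constant. If it were, $\log E$ would be harmonic. Then $K=0$ and $4+2\rho>0$, so that $k\neq-1$. Also $E$ would have no movable pole, so $\bar\mu$ would have a fixed pole by (a) and (d). There $\ord\sigma>0$, by (b) and $\sigma\bar\mu=-\mu_{\bar z}/\mu$, so $r$ has residue $0$ or $1$. As $k\neq0,-1$, the function $\sigma_{\bar z}=\bar\mu(r-\frac12)(r+k+\bar u)$ has a pole, contrary to (b).

Now take the classical conserved density of the sinh-Gordon equation,
$$
S=(\log E)_{\bar z\bar z}-\tfrac12\bigl((\log E)_{\bar z}\bigr)^2 .
$$
Since $K$ is real and not constant, \eqref{gauss} gives
$$
S_z=-\tfrac18EK_{\bar z}=\tfrac12(h\bar h)_{\bar z}E^{-1}+h\bar h\,(E^{-1})_{\bar z}\neq0 .
$$
By (b), $S$ has no fixed pole, so it has a movable one. There $\ord S_z<-1$, which by (c) forces $\ord E>0$. By (d), neither $\mu$ nor $\bar\mu$ has a pole there.

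It remains to exclude a zero of $\mu$ or $\bar\mu$. By symmetry, suppose that $\ord\mu>0$ and $\ord\mu\ge\ord\bar\mu$. Then $\sigma\bar\mu=-\mu_{\bar z}/\mu$ has order $-1$. So $\ord r=\ord\sigma<0$ and $\ord E=\ord\mu-1$. Moreover $\ord((r+k)\mu^2)\ge\ord E>0$, so the first equation of \eqref{pde} gives $\ord\mu=1$. Hence $\ord E=0$, a contradiction. Thus $\mu$ and $\bar\mu$ are units, and \eqref{goal} holds. \eop

\section{Proof of the supplement}
By \S 4, $h$ and $\ell$ are constants and $\chi=0$. Formulas \eqref{ell} and \eqref{key} (or \eqref{two}, if $h=0$) say that
$$
P=\ell|p|^2-|h|^2(p+\bar p-k)-\nu\qquad\mbox{and}\qquad Q=|h|^2Y-\ell\Phi
$$
vanish on $M$. These are two linear equations for $|p|^2$ and $p+\bar p$, with coefficients rational in $r$. They are independent. Otherwise $Q$ would be a multiple of $P$, by a factor regular at $r=0$. At $r=0$,
$$
Q+4P=-|h|^2\bigl(8|p|^2+9(p+\bar p)\bigr)
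$$
has no constant term, whereas $P$ has the constant term $k|h|^2$. This forces $h=0$. But then $P$ does not involve $p+\bar p$, while the coefficient of $p+\bar p$ in $Q=\Phi/k$ has a pole at $r=1$.

Hence $p$ is a function of $r$. The next step is a shorter form of a computation in \cite[\S 3]{ken2}. Put $q=p+r$ and $R=r-\frac98$. By \eqref{sys}, $dp/dr=2u/\bar q$, so \eqref{one} gives
$$
0=A\bar q-2Bq=-\tfrac{16}3r\bigl(|p+\tfrac98|^2-R^2\bigr).
$$
As $p+\frac98=q-R$, this means that $R/q+R/\bar q=1$. Differentiating $|p+\frac98|^2=R^2$ in $r$, we get $u/q+\bar u/\bar q=1$. Since $u=q-(r+k)$, the two relations give $r+k=R$. Therefore $k=-\frac98$, which is $\rho=-3b^2$ before rescaling, and $|u|=|R|$.

Let $\varepsilon$ be the sign of $R$. Replacing $z$ by $iz$ if $\varepsilon=-1$, we have $u=\varepsilon\mu^{-2}$ and $R=\varepsilon|\mu|^{-2}$. By \eqref{ric} and \eqref{check}, $\operatorname{Im}\mu$ is a constant $\beta$ with $|h|^2=4+\frac92\varepsilon\beta^2$. For $t=\operatorname{Re}\mu$ we have $t\beta\ne0$, as $u$ is not real. By \eqref{sys},
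$$
t_{\bar z}=-\sigma|\mu|^2,\qquad \alpha_z=-\varepsilon t\sin\alpha/|\mu|^2 .
$$
Both are real, so $t$ and $\alpha$ depend only on $f=\operatorname{Re}z$ and solve \eqref{ode}. We have reached the supplement:

\begin{thm}
Let $\rho\neq0$, and let $x$ have parallel mean curvature vector of length $2b>0$. Near any point where $a\ne\bar a$, we have $\rho=-3b^2$, and after rescaling to $b=1$ the immersion is given by \eqref{ode} and \eqref{data}.
\end{thm}

This $f$ also serves as the harmonic function of the theorem. Replacing $z$ by $-z$ if necessary, we may take $t>0$. Then the five real numbers that make up $\alpha,a,c$ at one point determine $\varepsilon,\mu,h$ there, and hence determine $x$. Only three constants are free, namely $\beta$, $\arg h$ and the initial value of $t$. Varying $\arg h$ alone gives the associated family of \cite[\S 4]{ken1}.

\begin{thebibliography}{9}
\bibitem{fetcu} D. Fetcu, Surfaces with parallel mean curvature vector in complex space forms, J. Differential Geom. 91 (2012), 215--232.
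\bibitem{hirakawa} S. Hirakawa, Constant Gaussian curvature surfaces with parallel mean curvature vector in two-dimensional complex space forms, Geom. Dedicata 118 (2006), 229--244.
\bibitem{ken1} K. Kenmotsu, Correction to ``The classification of the surfaces with parallel mean curvature vector in two-dimensional complex space forms'', Amer. J. Math. 138 (2016); arXiv:1406.1570.
\bibitem{ken2} K. Kenmotsu, Parallel mean curvature tori in $\C P^2$ and $\C H^2$, arXiv:1603.00905.
\bibitem{ken3} K. Kenmotsu, Complete parallel mean curvature surfaces in two-dimensional complex space-forms, arXiv:1712.07757.
\bibitem{ken4} K. Kenmotsu, Elementary proof of a Lemma for parallel mean curvature surfaces in complex space forms, arXiv:2404.08862.
\bibitem{kenzhou} K. Kenmotsu and D. Zhou, The classification of the surfaces with parallel mean curvature vector in two-dimensional complex space forms, Amer. J. Math. 122 (2000), 295--317.
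\bibitem{ogata} T. Ogata, Surfaces with parallel mean curvature vector in $P^2(C)$, Kodai Math. J. 18 (1995), 397--407.
\bibitem{wtc} J. Weiss, M. Tabor and G. Carnevale, The Painlev\'e property for partial differential equations, J. Math. Phys. 24 (1983), 522--526.
\end{thebibliography}
\end{document}
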